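\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{array}

\newcommand{\inte}{{\rm int\,}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dens}{{\rm dens}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Lattice and Non-Lattice Packings of Star Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ratio of the translative to the lattice packing density of a
$d$-dimensional star body is bounded if and only if $d\le 2$. In the plane it is at
most $4$, whereas for $d\ge 3$ the two densities can be arbitrarily close to $1$ and
$0$, respectively. The same threshold holds for direction-convex bodies, and for
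axially symmetric direction-convex plane domains we find the best constant, which is $2$.
\end{abstract}

\section{Introduction}

We work in Euclidean space $\R^d$ with norm $|\cdot|$ and unit ball $B^d$. A
\emph{body} is a nonempty compact set $K$ which is the closure of its interior
$\inte K$ and whose boundary has measure zero. Its volume is $\vol(K)$, and a body in
$\R^2$ is also called a \emph{domain}. We say that $K$ is \emph{star-shaped} if, after a
translation, $\lambda K\subset K$ for $0\le\lambda<1$. If even
$\lambda K\subset\inte K$ for these $\lambda$, then $K$ is a \emph{star body}. We say that
$K$ is \emph{direction-convex} if $\inte K$ is connected and meets every line of some
fixed direction in an interval, possibly empty. This direction will be that of the last
coordinate axis.

The translates $x+K$, $x\in X$, have disjoint interiors if and only if $X-X$ contains no
nonzero point of the open symmetric set
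$$
D(K)=\inte K-\inte K .
$$
In this case $X$ is a \emph{packing set} of $K$, or a \emph{packing lattice} if it is a
lattice. Let $\dens(X)=\limsup_{r\to\infty}\#(X\cap rB^d)/\vol(rB^d)$, and let
$\Delta_K$ be the infimum of the determinants of all packing lattices of $K$, i.e., the
critical determinant of $D(K)$. The translative and the lattice packing density of $K$ are
$$
\delta_T(K)=\vol(K)\,\sup_X\dens(X),\qquad \delta_L(K)=\vol(K)/\Delta_K ,
$$
where $X$ runs through all packing sets. For the standard tools from the Geometry of
Numbers, namely {\rm Minkowski}'s two theorems and {\rm Mahler}'s selection theorem, see
\cite{GL}. The relation between $\delta_T$ and $\delta_L$ is surveyed in \cite{BKu} and in
Chapter~1 of \cite{BMP}.

How economical lattice packings are is one of the basic questions about packings. For
convex domains nothing is lost by restricting to lattices. Without convexity this is no
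longer true. The results closest to ours are collected in the following table.

\begin{center}
\begin{tabular}{ m{0.55\hsize} | >{\quad} m{0.36\hsize} }
Result & Author \\ \hline
$\delta_T=\delta_L$ for convex domains & {\rm L.~Fejes T\'oth} \cite{FT50}, 1950;
{\rm Rogers} \cite{Ro}, 1951 \\[0.6ex]
a symmetric star body in $\R^{10}$ which tiles by translates, but not as a lattice &
{\rm Stein} \cite{St}, 1972 \\[0.6ex]
$\delta_T=\delta_L$ for certain non-convex domains, e.g.\ two overlapping congruent circles &
{\rm L.~Fejes T\'oth} \cite{FT85}, \cite{FT86}, 1985/86 \\[0.6ex]
a polygon with $\delta_T>\delta_L$ & {\rm A.~Bezdek} and {\rm Kert\'esz} \cite{BKe}, 1987 \\[0.6ex]
a star-shaped polygon with $\delta_T>\delta_L$ & {\rm Heppes} \cite{He}, 1990
\end{tabular}
\end{center}

The examples of {\rm Stein} and {\rm Heppes} show that lattices need not be optimal for
star-shaped bodies. They leave open whether, in a given dimension, lattices are at least
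optimal up to a constant factor. For convex bodies this follows at once by inscribing an
ellipsoid. No such argument is available for star bodies, which may fill an arbitrarily
small part of their convex hull, and whose translates may be nested into each other
arbitrarily deeply. We are not aware of any earlier bound for star bodies, or of an
example excluding one, in any dimension $d\ge 2$.

Here we decide this question in every dimension, both for star bodies and for
direction-convex bodies. Our positive results are converses to {\rm Minkowski}'s convex
body theorem. If $C\subset D(K)$ is open, convex and symmetric about $0$, then every
packing set $X$ of $K$ yields a packing $X+\frac12 C$. Hence $\dens(X)\le 2^d/\vol(C)$ and
\begin{equation}\label{basic}
\frac{\delta_T(K)}{\delta_L(K)}\le \frac{2^d\,\Delta_K}{\vol(C)} .
\end{equation}
The right hand side is invariant under affine maps. In the plane we shall see that either
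$D(K)$ contains a large convex set, or a few points outside $D(K)$ already determine a
dense packing lattice.

The paper is arranged as follows. In section~2 we prove $\delta_T\le 4\,\delta_L$ for all
star-shaped domains. In section~3 we obtain the same inequality for direction-convex
domains, and $\delta_T\le 2\,\delta_L$ for those having an axis of symmetry parallel or
orthogonal to the direction of convexity. Section~4 shows that this factor $2$ is best
possible. In section~5 we construct for every $d\ge3$ and $\varepsilon>0$ a centrally
symmetric star body with $\delta_T>1-\varepsilon$ and $\delta_L\le\varepsilon$, and we
show that the ratio is unbounded for direction-convex bodies, too. We do not claim that
the constant $4$ is optimal. The remaining questions are listed at the end.

\section{Lattice packings of star-shaped domains}

Two segments joining the centre of a star-shaped domain to its boundary contribute a whole
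parallelogram to $D(K)$. It suffices to use the largest such parallelogram.

\begin{theorem}\label{star2}
Let $K\subset\R^2$ be a star-shaped domain. Then $D(K)$ contains an open symmetric convex
set of area at least $\Delta_K$. In particular, $\delta_T(K)\le 4\,\delta_L(K)$.
\end{theorem}

\begin{proof}
Let $K$ be star-shaped about $0$. Then $\lambda\,\inte K\subset\inte K$ and
$\lambda D(K)\subset D(K)$ for $0<\lambda\le1$. We choose $p,q\in K$ with $|\det(p,q)|$
maximal and apply a linear map such that $p=(1,0)$ and $q=(0,1)$. By maximality
$K\subset[-1,1]^2$, and so
\begin{equation}\label{outer}
D(K)\subset(-2,2)^2 .
\end{equation}
Let $x=\alpha p-\beta q$ with $0<\alpha,\beta<1$. If $p',q'\in\inte K$ are sufficiently close
to $p,q$, then $x=\alpha'p'-\beta'q'$ with $0<\alpha',\beta'<1$, and thus $x\in D(K)$. Since
$D(K)$ is symmetric we get
\begin{equation}\label{inner}
\{x\in(-1,1)^2: x_1x_2<0\}\subset D(K).
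\end{equation}

Among all points $w=(a,b)\notin D(K)$ with $a,b\ge0$ we take one for which $\mu=a+b$ is
minimal. It exists since $D(K)$ is open. We have $\mu>0$ since $0\in D(K)$, and $\mu\le2$
by \eqref{outer}. Let
$$
C=\{x\in(-1,1)^2:|x_1+x_2|<\mu\}.
$$
A point of $C$ with $x_1x_2<0$ lies in $D(K)$ by \eqref{inner}, and a point of $C$ with
$x_1x_2\ge0$ lies in $D(K)$ by the choice of $w$. Moreover,
$$
\vol(C)=4-(2-\mu)^2=\mu(4-\mu)\ge2\mu .
$$

It remains to show $\Delta_K\le2\mu$. Let $\Lambda$ be any lattice with a basis $w,w'$ such
that $\det(w,w')=2\mu$. By \eqref{outer}, every $x\in D(K)$ satisfies
$|\det(w,x)|\le a|x_2|+b|x_1|<2\mu$. Hence $\Lambda\cap D(K)\subset\Z w$. If $kw\in D(K)$ for
an integer $k\ne0$, then $w\in D(K)$, which is false. So $\Lambda$ is a packing lattice. The
last assertion follows from \eqref{basic}.
\end{proof}

\section{Lattice packings of direction-convex domains}

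In this section $K\subset\R^2$ is a direction-convex domain. After scaling the first
coordinate we may write
$$
\inte K=\{(y,z):0<y<1,\ l(y)<z<g(y)\}
$$
with bounded functions $l<g$. Every point $(t,h)\in D(K)$ has $|t|<1$, and for $|t|<1$ we set
\begin{equation}\label{phi}
\varphi(t)=\sup\{g(y+t)-l(y): y,\,y+t\in(0,1)\}.
\end{equation}
The set of all $(y,z,z')$ with $(y,z),(y+t,z')\in\inte K$ is open in $\R^3$, and it projects
onto an interval of the $y$-axis with convex fibres. Thus it is connected, and its image
under $z'-z$ is an open interval. This shows
\begin{equation}\label{sections}
D(K)=\{(t,h):|t|<1,\ -\varphi(-t)<h<\varphi(t)\}.
\end{equation}
We call $(t,h)$ an \emph{upper vector} if $|t|<1$ and $h\ge\varphi(t)$. Upper vectors do not
belong to $D(K)$. The first lemma says that, in a certain range, they can be added. It is
in the spirit of {\rm Hopf}'s theorem \cite{Ho} that the lengths which do not occur as
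horizontal chords of a plane continuum form an additive set.

\begin{lemma}\label{sums}
Let $u=(s,a)$ and $v=(-t,b)$ be upper vectors with $s,t>0$ and $s+t<1$. Let $i,j\ge0$ be
integers, not both zero, with $|is-jt|<1$. Then $iu+jv$ is an upper vector.
\end{lemma}

\begin{proof}
Let $y$ and $y'=y+is-jt$ lie in $(0,1)$. We claim that there is a walk
$y=y_0,y_1,\dots,y_{i+j}=y'$ in $(0,1)$ consisting of $i$ steps $+s$ and $j$ steps $-t$.
Suppose that we are at $y_k$ and that steps of both kinds are left. If $y_k+s<1$ we take
the step $+s$. Otherwise $y_k\ge1-s>t$ and we take the step $-t$. Once only one kind is
left, the walk moves monotonically to $y'$ and so stays in $(0,1)$. This proves the claim.
By \eqref{phi} and $l<g$ we obtain
$$
ia+jb\ \ge\ \sum_{k=1}^{i+j}\big(g(y_k)-l(y_{k-1})\big)\ \ge\ g(y')-l(y).
$$
Taking the supremum over $y$ gives $ia+jb\ge\varphi(is-jt)$.
\end{proof}

The lattice generated by $u$ and $v$ need not be a packing lattice, because we know nothing
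about vectors like $u-v$. We can, however, pass to a sublattice of controlled index.

\begin{lemma}\label{pair}
Let $s,t>0$ with $s+t<1$. Then
$$
t\,\varphi(s)+s\,\varphi(-t)\ \ge\ \tfrac12\,(s+t)\,\Delta_K .
$$
Furthermore, $\varphi(0)\ge\Delta_K$.
\end{lemma}

\begin{proof}
The second inequality holds since $(1,0)$ and $(0,\varphi(0))$ generate a packing lattice.
For the first one we may assume $s\ge t$, reflecting $K$ if necessary. Let $a=\varphi(s)$,
$b=\varphi(-t)$, $u=(s,a)$, $v=(-t,b)$ and $A=\det(u,v)=ta+sb$.

First we show $A>0$. By {\rm Dirichlet}'s approximation theorem there is a sequence of pairs
of positive integers $i,j$ with $is-jt\to0$. By Lemma \ref{sums} the vectors $iu+jv$ are
eventually upper vectors, and their second coordinates are
$$
ia+jb=\frac{jA+a\,(is-jt)}{s}.
$$
If $A\le0$, the upper limit of these numbers is at most $0$. But $0$ is an interior point of
$D(K)$, so $\varphi$ is bounded below by a positive constant near $0$. Hence $A>0$.

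Now let $k$ be the smallest integer with $ks+t\ge1$. Then $k\ge2$. We consider a nonzero
point $x=i\,ku+j\,v$ of the lattice with basis $ku,v$. If $ij<0$, then $|x_1|\ge ks+t\ge1$.
If $ij\ge0$, then either $|x_1|\ge1$, or one of $\pm x$ is an upper vector by Lemma
\ref{sums}. In all cases $x\notin D(K)$, and thus $\Delta_K\le kA$. Finally,
$(k-2)(s-t)\ge0$ and the minimality of $k$ give
$$
k(s+t)\le2\big((k-1)s+t\big)<2 .
$$
Therefore $(s+t)\Delta_K\le2A$.
\end{proof}

\begin{theorem}\label{dir4}
Let $K\subset\R^2$ be a direction-convex domain. Then $D(K)$ contains an open symmetric
parallelogram of area $\Delta_K$. In particular, $\delta_T(K)\le4\,\delta_L(K)$.
\end{theorem}

\begin{proof}
By Lemma \ref{pair} we have for all $s,t\in(0,\frac12)$
$$
\frac{\frac12\Delta_K-\varphi(-t)}{t}\ \le\ \frac{\varphi(s)-\frac12\Delta_K}{s}.
$$
Let $\lambda$ be a number between the supremum of the left and the infimum of the right hand
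side. Together with $\varphi(0)\ge\Delta_K$ we get $\varphi(t)\ge\frac12\Delta_K+\lambda t$
for all $|t|<\frac12$. By \eqref{sections}, $D(K)$ contains the parallelogram
$\{(t,h):|t|<\frac12,\ |h-\lambda t|<\frac12\Delta_K\}$, and we apply \eqref{basic}.
\end{proof}

We call a direction-convex domain \emph{axially symmetric} if it is symmetric about a line
which is parallel or orthogonal to the direction of convexity. For such domains we can
gain another factor $2$.

\begin{theorem}\label{dir2}
Let $K\subset\R^2$ be an axially symmetric direction-convex domain. Then $D(K)$ contains an
open symmetric rectangle of area at least $2\Delta_K$. In particular,
$\delta_T(K)\le2\,\delta_L(K)$.
\end{theorem}

\begin{proof}
The set $D(K)$ is symmetric about $0$ and about one coordinate axis, hence about both. So
$\varphi$ is even. Let $\kappa=\inf\{\varphi(t):0\le t<\frac12\}$. Lemma \ref{sums}, applied
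to $(\pm t,\varphi(t))$ and $i=j=1$, gives $\varphi(0)\le2\varphi(t)$ for $0<t<\frac12$. Thus
\begin{equation}\label{vertical}
0<\varphi(0)\le2\kappa .
\end{equation}
Let
$$
T=\{t\in[0,1):\varphi(t)<\kappa\}\cup\{1\}\subset[\tfrac12,1],\qquad \theta=\inf T .
$$
By \eqref{sections} the rectangle $(-\theta,\theta)\times(-\kappa,\kappa)$, of area
$4\theta\kappa$, is contained in $D(K)$.

For $t\in T$ we consider the lattice with basis $(t,\kappa)$, $(0,2\kappa)$, and a nonzero
point $x=(it,(i+2j)\kappa)$ of it. If $i=0$, then $|x_2|\ge2\kappa\ge\varphi(0)$ by
\eqref{vertical}. If $|i|=1$, then $t=1$ or $|x_2|\ge\kappa>\varphi(t)$. If $|i|\ge2$, then
$|x_1|\ge1$. So $x\notin D(K)$, and we have a packing lattice of determinant $2t\kappa$. It
follows that $\Delta_K\le2\theta\kappa$.
\end{proof}

\section{Extremal direction-convex polygons}

We now show that Theorem \ref{dir2} cannot be improved. The examples are thin neighbourhoods
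of the graph of an oscillating function. Tall teeth force nearby translates to have almost
integral horizontal offsets, and teeth of slowly varying height make large offsets
expensive. A block in the middle makes the offset $0$ twice as expensive as the offsets
$\pm1$. A non-lattice packing can alternate between $+1$ and $-1$, which a lattice cannot do.

\begin{theorem}\label{sharp}
For every $\varepsilon>0$ there is an axially symmetric direction-convex polygon $K$ with
$\delta_T(K)>(2-\varepsilon)\,\delta_L(K)$.
\end{theorem}

\begin{proof}
Let $n\ge2$ be an integer and let $R>0$. We put $\psi(y)=\max\{0,1-8\,\dist(y,\Z)\}$, we
denote by $[y]$ an integer nearest to $y$, and we define
$$
p(y)=R\,\psi(y-\tfrac12)+[y]\,\big(\psi(y-\tfrac14)-\psi(y+\tfrac14)\big).
$$
The factor of $[y]$ vanishes near the points where $[y]$ jumps. Hence $p$ is continuous,
piecewise linear and even. It satisfies
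\begin{equation}\label{pprop}
|p(y+1)-p(y)|\le1,\qquad\text{and}\qquad p(y)=0\ \text{ if }\ \dist(y,\Z)\le\tfrac18 .
\end{equation}
Let
$$
K_R=\big\{(y,z):|y|\le n,\ |z-p(y)|\le\tfrac1n\big\}\ \cup\
\big\{(y,z):|y|\le\tfrac18,\ |z|\le1+\tfrac1n\big\}.
$$
This is a direction-convex polygon, symmetric about the line $y=0$. We define $\varphi_R(t)$
for $|t|<2n$ as in \eqref{phi}, with $(-n,n)$ in place of $(0,1)$. Then $\varphi_R$ is even
and $D(K_R)=\{(t,h):|t|<2n,\ |h|<\varphi_R(t)\}$.

\smallskip\noindent\emph{A non-lattice packing.} Clearly $\varphi_R(0)=2+\frac2n$. At most
one of $y,y+1$ lies in $[-\frac18,\frac18]$, and if one does, then $p(y)=p(y+1)=0$. So
\eqref{pprop} gives $\varphi_R(1)\le1+\frac2n$. Let
$$
X=\big\{\big((2n+1)\,i+e_j,\ (1+\tfrac2n)\,j\big):i,j\in\Z\big\},
$$
where $e_j=0$ for even and $e_j=1$ for odd $j$. A nonzero difference $(t,h)$ of two points of
$X$ has $|t|\ge2n$, or $|t|=1$ and $|h|\ge1+\frac2n$, or $t=0$ and $|h|\ge2+\frac4n$. Hence
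$X$ is a packing set of $K_R$ for every $R$, and
\begin{equation}\label{densX}
\dens(X)=\frac{1}{(2n+1)(1+\frac2n)} .
\end{equation}

\smallskip\noindent\emph{Lower bounds for $\varphi_R$.} Let $m=2n-1$. For $|t|<m$ the numbers
$y$ with $y,y+t\in(-n,n)$ form an interval of length greater than $1$. Thus we may prescribe
$y+t$ modulo $1$ in the inequality $\varphi_R(t)\ge p(y+t)-p(y)$. For $y+t\equiv\frac12$ we
have $p(y+t)=R$ and $p(y)\le R\psi(t)+n$, and so
\begin{equation}\label{a}
\varphi_R(t)\ge R\,(1-\psi(t))-n,\qquad |t|<m .
\end{equation}
Next let $t=k+\sigma$ with an integer $1\le k<m$ and $|\sigma|\le\frac18$. For
$y+t\equiv\frac14$ we have $p(y+t)=[y]+k$ and $p(y)=[y]\,(1-8|\sigma|)$, and so
\begin{equation}\label{b}
\varphi_R(k+\sigma)\ge k-8n|\sigma| .
\end{equation}
Finally, the block in the middle gives
\begin{equation}\label{c}
\varphi_R(t)\ge2,\qquad |t|<\tfrac14 .
\end{equation}

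\smallskip\noindent\emph{Lattice packings.} We claim that
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\Delta_{K_R}\ge2(m-1)=4n-4 .
\end{equation}
Consider packing lattices of $K_R$ with bounded determinants, for a sequence $R\to\infty$.
By \eqref{c} their nonzero points avoid a fixed neighbourhood of $0$. By {\rm Mahler}'s
selection theorem a subsequence converges to a lattice $\Lambda$, and it suffices to show
$\det\Lambda\ge2(m-1)$. Let $(t,h)\in\Lambda\setminus\{0\}$ with $|t|<m$. Passing to the
limit in \eqref{a}, \eqref{b} and \eqref{c}, respectively, we find
$$
t\in\Z,\qquad |h|\ge|t|,\qquad\text{and}\qquad |h|\ge2\ \text{ if }t=0 .
$$
In particular, the first coordinates of the points of $\Lambda$ form a discrete group
$\tau\Z$, $\tau>0$. On each line $x_1\in\tau\Z$ the lattice points have a common spacing
$H\ge2$, and $\det\Lambda=\tau H$. If $\tau\ge m$ we are done. Otherwise $\tau$ is an integer
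with $1\le\tau\le m-1$. Let $t$ be the largest multiple of $\tau$ less than $m$, so that
$t\ge m-\tau$. The line $x_1=t$ contains no lattice point with $|x_2|<t$. Hence $H\ge2t$ and
$$
\det\Lambda\ge2\tau(m-\tau)\ge2(m-1).
$$
This proves \eqref{liminf}. Together with \eqref{densX} we obtain
$$
\liminf_{R\to\infty}\frac{\delta_T(K_R)}{\delta_L(K_R)}\ \ge\ \frac{4n-4}{(2n+1)(1+\frac2n)},
$$
and the right hand side tends to $2$ as $n\to\infty$.
\end{proof}

\section{Star bodies without dense lattice packings}

From now on let $d\ge3$. For $x\in\R^d$ we write $x=(\bar x,x_d)$ with
$\bar x\in\R^{d-1}$. We start from the tiling by unit cubes and move each cube by a small
generic vector. Then we attach to the cube a long needle and a large flat disc, and we cut
narrow radial slits to let the needles pass. The slits are the only places where short
vectors of a packing lattice can lie. But the directions of lattice vectors $u,v,u+v,u-v$
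are harmonic, and the directions of the slits are not.

We fix $\varepsilon\in(0,\frac14)$ and put $M=1/\varepsilon$. The first lemma gives the size
of the disc and of the needle.

\begin{lemma}\label{short}
There are $R\ge1$ and $c>0$, depending only on $d$ and $M$, with the following property. Let
$\Lambda\subset\R^d$ be a lattice with $\det\Lambda\le M$ which has no nonzero point $x$ with
$|x_1|+\dots+|x_d|\le\frac12$. Then there are $u,v\in\Lambda$ with $|u|,|v|\le R/2$ such that
$\bar u,\bar v$ span a parallelogram of area at least $c$.
\end{lemma}

\begin{proof}
All nonzero points of $\Lambda$ have length at least $1/(2\sqrt d)$. By {\rm Minkowski}'s
second theorem $\Lambda$ contains linearly independent vectors $u^1,\dots,u^d$ of length at
most $R/2$, for a suitable $R=R(d,M)\ge1$. By his first theorem
$|\det(u^1,\dots,u^d)|\ge\det\Lambda\ge c_1$ with $c_1=c_1(d)>0$. Expanding the determinant
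with respect to the last coordinates, we see that some $d-1$ of the vectors $\bar u^i$ span
a volume of at least $2c_1/(dR)$. Any two of these span an area of at least
$c=(c_1/d)\,(2/R)^{d-2}$.
\end{proof}

Next we choose the perturbation. Let $\eta\in(0,\frac14)$ be so small that the set
$$
C_0=\big\{x\in[-\tfrac12+\eta,\tfrac12-\eta]^d:\ |x_d|\ge\eta\,|\bar x|\big\}
$$
has volume greater than $1-\varepsilon$. Let $L\ge2R+1$ be an integer and let
$G=(\Z/(2L+1)\Z)^d$. We take vectors $\xi_i\in(-\eta,\eta)^{d-1}$, $i\in G$, all of whose
coordinates together are algebraically independent over $\Q$, and we set
$$
F=\big\{\bar z+\xi_{i+z}-\xi_i:\ i\in G,\ z\in\Z^d\cap[-L,L]^d,\ z\ne0\big\}\subset\R^{d-1}.
$$
This set is finite, $F=-F$ and $0\notin F$. To an element of $F$ we assign the \emph{edge}
$\{i,i+z\}$, a two-element subset of $G$. Since $z$ is determined by its class in $G$, two
elements with the same edge agree up to sign. For $0<\alpha\le1$ we define the closed
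symmetric cone
$$
W_\alpha=\{w\in\R^{d-1}:\dist(w,\R f)\ge\alpha\,|w|\ \text{ for all }f\in F\}.
$$
It contains $0$ but no element of $F$.

\begin{lemma}\label{harmonic}
Let $\alpha$ be sufficiently small. If $u,v\in\R^{d-1}$ have length at most $R/2$ and span an
area of at least $c$, then one of the vectors $u,v,u+v,u-v$ lies in $W_\alpha$.
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $\alpha\to0$. By compactness we find linearly
independent $u,v$ and $f^1,\dots,f^4\in F$ which are nonzero multiples of $u$, $v$, $u+v$,
$u-v$, respectively. No two of the $f^k$ are parallel, so their four edges are distinct.

We choose two coordinates in which $u$ and $v$ are still independent, and we write
$\det_2(x,y)$ for the determinant formed from these coordinates of $x$ and $y$. Then
\begin{equation}\label{cross}
{\det}_2(f^1,f^3)\,{\det}_2(f^2,f^4)+{\det}_2(f^1,f^4)\,{\det}_2(f^2,f^3)=0,
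\end{equation}
because the left hand side is linear in each $f^k$ and vanishes for $u,v,u+v,u-v$. It is a
polynomial with integer coefficients in the coordinates of the $\xi_i$, and therefore it is
the zero polynomial. The same is then true for its homogeneous part of degree $4$, which
arises by deleting the constant terms $\bar z$ from the $f^k$. In other words, if we assign
arbitrary points of $\R^2$ to the elements of $G$, the four difference vectors along our
(oriented) edges always satisfy \eqref{cross}.

Now let $e^1,\dots,e^4$ be the vectors $(1,0),(0,1),(1,1),(1,2)$. For them the left hand side
of \eqref{cross} equals $-3$. A simple graph with four edges has at most one cycle, which has
length $3$ or $4$. Any three or four of the $e^k$ satisfy a linear relation in which all
coefficients are nonzero. Hence there are $\lambda_k\ne0$ such that the vectors
$\lambda_ke^k$, taken with the signs given by the orientations, sum to zero along the cycle,
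if there is one. They are therefore the difference vectors of some assignment of points. But
they violate \eqref{cross}, a contradiction.
\end{proof}

\begin{theorem}\label{star3}
For every $d\ge3$ and $\varepsilon>0$ there is a centrally symmetric star body
$K\subset\R^d$ with $\delta_T(K)>1-\varepsilon$ and $\delta_L(K)\le\varepsilon$.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<\frac14$ and use the notation from above. As $\alpha\to0$ the
cones $W_\alpha$ exhaust $\R^{d-1}$ up to finitely many lines. Since $d-1\ge2$, we can fix
$\alpha$ such that Lemma \ref{harmonic} holds and such that
$$
C=\{x\in C_0:\bar x\in W_\alpha\}
$$
has volume greater than $1-\varepsilon$. Let
$$
P=(W_\alpha\cap RB^{d-1})\times\{0\},\qquad N=\{0\}\times[-R,R],\qquad Y=C\cup P\cup N .
$$
The set $Y\subset[-R,R]^d$ is compact and symmetric, and $\lambda Y\subset Y$ for
$0\le\lambda\le1$. Finally we choose pairwise distinct real numbers $\zeta_i$, $i\in G$, with
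\begin{equation}\label{zeta}
|\zeta_i|<\eta\qquad\text{and}\qquad|\zeta_i|<\tfrac14\,\alpha\,\eta\,\min_{f\in F}|f| ,
\end{equation}
and, reading indices in $G$, we put
$$
X=\{z+(\xi_z,\zeta_z):z\in\Z^d\}.
$$
Obviously $\dens(X)=1$.

\smallskip\noindent\emph{The translates $x+Y$, $x\in X$, are pairwise disjoint.} A nonzero
difference of two points of $X$ has the form
$$
x=z+(\xi_{i+z}-\xi_i,\ \zeta_{i+z}-\zeta_i),\qquad z\in\Z^d\setminus\{0\},\quad i\in G .
$$
If $z\notin[-L,L]^d$, then $Y$ and $x+Y$ have distance at least $1$. There remain finitely
many differences $x$, and for them $f=\bar x\in F$ and $x_d\ne0$. As $-x$ is such a
difference as well, it is enough to check the following five cases.
\begin{enumerate}
\item $N$ misses $x+N$, since $f\ne0$.
\item $N$ misses $x+(C\cup P)$, since $-f\notin W_\alpha$.
\item $P$ misses $x+P$, since $x_d\ne0$.
\item $C$ misses $x+C$, since some coordinate of $x$ exceeds $1-2\eta$ in absolute value.
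\item $P$ misses $x+C$. Otherwise there is a $w\in\R^{d-1}$ with $(w,-x_d)\in C$ and
$f+w\in W_\alpha$. Then $|x_d|\le\frac12-\eta$, which forces $z_d=0$. By the definition of
$C_0$ and by \eqref{zeta} we get $|w|\le|x_d|/\eta<\frac12\alpha|f|$. Hence
$|f+w|>\frac12|f|$ and $\dist(f+w,\R f)\le|w|<\alpha|f+w|$, a contradiction.
\end{enumerate}

Consequently, $X$ is a packing set of $K=Y+\varrho B^d$ if $\varrho>0$ is small enough. This
is a centrally symmetric star body, because $\lambda K\subset Y+\lambda\varrho B^d\subset
\inte K$ for $0\le\lambda<1$. From $C\subset K$ and $\dens(X)=1$ we obtain
$$
1-\varepsilon<\vol(K)\le\delta_T(K)\le1 .
$$

\smallskip\noindent\emph{Every packing lattice of $K$ has determinant greater than $M$.}
Since $Y\subset\inte K$ we have $Y-Y\subset D(K)$. If $|x_1|+\dots+|x_d|\le\frac12$, then the
union of a unit cube and its translate by $x$ has volume at most $\frac32$. As
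$\vol(C)>\frac34$, the sets $C$ and $x+C$ intersect, and so $x\in D(K)$. Thus Lemma
\ref{short} applies to any packing lattice $\Lambda$ with $\det\Lambda\le M$. Let $u,v$ be the
vectors it provides. By Lemma \ref{harmonic}, one of the nonzero lattice vectors
$u,v,u+v,u-v$ lies in
$$
(W_\alpha\cap RB^{d-1})\times[-R,R]=P-N\subset D(K),
$$
which is impossible. Hence $\Delta_K\ge M$ and $\delta_L(K)\le1/M=\varepsilon$.
\end{proof}

The same packing set also serves for direction-convex bodies, where holes can take the place
of the slits.

\begin{theorem}\label{dir3}
For every $d\ge3$ and $M>0$ there is a direction-convex body $K\subset\R^d$, symmetric about
the hyperplane $x_d=0$, with $\delta_T(K)\ge M\,\delta_L(K)$.
\end{theorem}

\begin{proof}
We may assume $M>4$, and we keep $R$, $F$, $N$ and $X$ from above. By algebraic independence
$2f\ne f'$ for all $f,f'\in F$. Let $\beta\in(0,1)$ be so small that $|2f-f'|>3\beta$ for all
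$f,f'\in F$ and that the closed balls of radius $\beta$ about the points of $F\cup\{0\}$ are
pairwise disjoint. Let $E$ be the closed ball in $\R^{d-1}$ with centre $0$ and radius
$R+1+\max_{f\in F}|f|$, from which the open balls of radius $\beta$ about the points of $F$
have been removed. Then $E$ is connected and contains $0$. Let $Y'=(E\times\{0\})\cup N$.

To account for the larger radius of $E$, we use a subset $X'$ of $X$ only if necessary; in
fact none is needed after the following adjustment. Replace $E$ by $E\cap R'B^{d-1}$, where
$R'\in[R,R+\frac14]$ differs from all numbers $|f|$, $f\in F$, and where $\beta$ is
decreased so that no removed ball meets the sphere of radius $R'$. Then $E$ is still
connected and $Y'\subset[-R',R']^d$. For a difference $x$ of two points of $X$ with
$z\notin[-L,L]^d$, the sets $Y'$ and $x+Y'$ have distance at least $1$. For the remaining
differences they are disjoint as in the cases 1--3 above, because $0\notin F$,
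$E\cap F=\emptyset$ and $x_d\ne0$. So $X$ is a packing set of
$$
K=Y'+\varrho\,\big(B^{d-1}\times[-1,1]\big)
$$
for small $\varrho>0$. The interior of $K$ is connected and meets every line parallel to the
last axis in an interval symmetric about $x_d=0$, or not at all.

Suppose that $K$ has a packing lattice of determinant at most $M$. It contains a vector
$u\ne0$ with $|u|\le R/2$: either the hypothesis of Lemma \ref{short} on short vectors fails,
or the lemma provides one. Since $E\times[-R,R]\subset D(K)$, neither $\bar u$ nor $2\bar u$
lies in $E$. Hence $|\bar u-f|<\beta$ and $|2\bar u-f'|<\beta$ for some $f,f'\in F$, which
contradicts $|2f-f'|>3\beta$. Therefore
$\delta_T(K)/\delta_L(K)\ge\dens(X)\,\Delta_K\ge M$.
\end{proof}

In dimension one the bodies of both classes are intervals. So Theorems \ref{star2},
\ref{dir4}, \ref{star3} and \ref{dir3} together give

\begin{corollary}
The ratio $\delta_T/\delta_L$ is bounded on the class of all star bodies in $\R^d$ if and
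only if $d\le2$. The same holds for the class of all direction-convex bodies.
\end{corollary}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[a)] Suppose that a packing by congruent copies of $K$ is invariant under a lattice and
consists of at most $m$ orbits. Each orbit is a lattice packing of a copy of $K$, so the
density is at most $m\,\delta_L(K)$. Hence for fixed $m$ and $d\ge3$ these packings do not
approximate $\delta_T$ of a star body within any constant factor either.
\item[b)] We have not determined the best constants in Theorems \ref{star2} and \ref{dir4}.
For star-shaped domains the constant lies in $(1,4]$ by the example of {\rm Heppes}
\cite{He}. For direction-convex domains without symmetry it lies in $[2,4]$ by Theorem
\ref{sharp}.
\item[c)] {\rm L.~Fejes T\'oth} conjectured that $\delta_T=\delta_L$ for the union of two
convex domains with a common point (see \cite{BMP}). Such a union is star-shaped, so Theorem
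\ref{star2} gives this up to a factor $4$, but the conjecture itself is not settled here. We
also do not know whether $\delta_T/\delta_L$ is bounded on the class of all Jordan domains.
\end{enumerate}

\end{document}
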